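\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\div{{\rm div}\,}
\def\Re{{\rm Re}\,}
\def\ddt{\frac{\d}{\d t}}
\def\l{\langle}
\def\r{\rangle}
\def\de{\partial}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\H{{\mathbb H}}
\def\V{{\mathbb V}}
\def\X{{\mathbb X}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\Z{{\mathcal Z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Singularities on the attractor]{Singularities on the attractor of the Navier-Stokes equations with a steady force}
\author{Claude}
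\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the attractors of the three-dimensional periodic Navier-Stokes equations and of their Voigt regularization, for smooth time-independent forces. We prove that every smooth unforced flow is reproduced on such attractors, locally and with any prescribed accuracy. We then prove that every backward discretely self-similar singularity of the unforced equations occurs on the weak attractor of some smooth steady force. Hence the regularity of the attractor, which is the standing hypothesis of the three-dimensional dimension theory, is false as soon as one such singularity exists, as has recently been announced. In that case the Voigt attractors are unbounded in $H^1$ as the regularization parameter vanishes, and the Lipschitz constants of the dynamics on them diverge.
\end{abstract}

\maketitle

\section{Introduction}

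\noindent The long-time behavior of the three-dimensional Navier-Stokes equations (NSE) with a steady force is described by the weak attractor $\A_w$ of Foias and Temam \cite{FT}. The theory of the number of degrees of freedom \cite{CFT} applies to invariant sets which are bounded in $H^1$, and it has remained unknown whether $\A_w$ is such a set (see \cite{CF,FRT}). The Navier-Stokes-Voigt (NSV) model \cite{Osk} avoids the difficulty: for each value $\alpha>0$ of a length scale it has a smooth finite-dimensional attractor $\A_\alpha$ \cite{KT}. Coti Zelati and Gal \cite{CZG} proved that $\A_\alpha$ approaches $\A_w$ in the weak topology as $\alpha\to0$. Their $H^1$ bounds and continuous dependence estimates degenerate in this limit, and they ask how much of the theory survives at $\alpha=0$.

Two recent developments bear on this question. Finite-time blowup with a smooth time-dependent force was obtained by OpenAI \cite{OAI}; see also Lei and Ren \cite{LR}. Moreover, Alp\"oge and Buckmaster \cite{AB} have announced blowup for the unforced equations through a backward discretely self-similar profile. Neither result applies to $\A_w$. The first needs a force that changes in time, while in the setting of the second the attractor is $\{0\}$. Indeed, an attractor is a very thin set, the data leading to an unstable singularity form another thin set, and a steady force that prepares such data keeps acting afterwards. One could therefore hope that singularities are transient, and that $\A_w$ is regular even if the Cauchy problem is not.

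We show that this hope fails for self-similar singularities. The results are the following, always for smooth steady forces on the torus: (a) every smooth unforced flow on $\R^3$ is reproduced on $\A_w$ and on $\A_\alpha$, in a moving frame and with any prescribed accuracy (Theorem \ref{thm:real}); (b) every backward discretely self-similar singularity occurs on $\A_w$ for a suitable force, along a solution issuing from a steady state at $t=-\infty$ (Theorem \ref{thm:sing}); (c) for this force, the $H^1$ size of $\A_\alpha$ and the Lipschitz constant of the NSV semigroup on $\A_\alpha$ tend to infinity as $\alpha\to0$ (Theorem \ref{thm:voigt}).

The mechanism behind (a) lets a steady force switch itself off. One part of the force holds the desired initial state in place. The other part sustains a very large unstable shear flow, which vanishes near that state. Seen from the small scale, the growing instability is a uniform wind which is absent in the distant past and then rises abruptly. It carries the state away from the force that held it, and from then on the state evolves freely. The attenuation of a force by fast translation was used by Tao \cite{Tao}; here the translation is produced by the autonomous dynamics. The use of a force to sustain an unstable flow goes back to Kolmogorov's problem \cite{MS} and is central in \cite{ABC}. We also borrow the expansion in the unstable mode from Grenier \cite{Gre}, and our resolvent bound is in the spirit of \cite{SF}.

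For (b), approximation is not enough, since a thin set has to be hit exactly. We show that the singularity has finitely many unstable directions, even in the presence of the large shear flow, and we remove them by tuning finitely many parameters in the force. This is a topological shooting argument of the kind used in \cite{BK,MZ}. Related truncations of forward self-similar solutions appear in \cite{JS,ABC2}.

We stress what is not proved. Result (a) has no hypothesis. Results (b) and (c) are implications: we do not construct a self-similar singularity, and no proof below uses \cite{AB}, whose computer-assisted verification had not been released at the time of \cite{GYS}. Without that announcement, (b) says that the regularity of attractors implies the Liouville theorem for discretely self-similar solutions. The latter is known for exactly self-similar solutions \cite{NRS,Tsai} and for scaling factors close to one \cite{CW}.

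The paper is organized as follows. Section 2 fixes the setting and Section 3 constructs the shear flow. Results (a), (b) and (c) are proved in Sections 4, 5 and 6. A cut-off operator is recalled in the appendix.

\section{Abstract setting}

\subsection{The fluid equations}
Let $\T_a=\R^3/(2\pi a\mathbb Z)^3$ for $a\geq1$, and $\T_\infty=\R^3$. We consider
\begin{equation}\label{eq:NSV}
u_t-\alpha^2\Delta u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=F(x),\qquad \div u=0,
\end{equation}
where $u$ and $F$ have zero mean if $a<\infty$. This is the NSE for $\alpha=0$ and the NSV model for $\alpha\in(0,1]$. If $u$ solves \eqref{eq:NSV} on $\T_a$ with $\nu=1$, then $\nu a\,u(ax,\nu a^2t)$ solves it on $\T_1$ with viscosity $\nu$, parameter $\alpha/a$ and force $\nu^2a^3F(ax)$. We therefore set $\nu=1$ and treat $a$ as a free parameter. All our examples transfer to the standard torus and to any given viscosity.

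\subsection{Mathematical setting}
Let $\H$ be the space of solenoidal $L^2$ fields, of zero mean if $a<\infty$, with norm $|\cdot|$, scalar product $\l\cdot,\cdot\r$ and orthogonal projection $P$. Let $\V=\H\cap H^1$, $\|u\|=|\nabla u|$ and $A=-\Delta$. For solenoidal fields we put
$$
B(u,v)=P[(u\cdot\nabla)v],\qquad \B_bz=B(b,z)+B(z,b).
$$
With constants independent of $a\in[1,\infty]$,
\begin{align}
&\|z\|_{L^6}\leq c\|z\|,\qquad |B(z,v)|\leq c\|z\|\|v\|^{1/2}|Av|^{1/2},\label{eq:b1}\\
&|\l\B_bz,z\r|\leq c\|\nabla b\|_{L^\infty}|z|^2,\qquad |\l\B_bz,Az\r|\leq c\|\nabla b\|_{L^\infty}\big(\|z\|^2+|z||Az|\big),\label{eq:b2}\\
&|\l\B_bz,Az\r|\leq c\big(\|\nabla b\|_{L^\infty}+\|\nabla^2b\|_{L^3}\big)\|z\|^2.\label{eq:b3}
\end{align}
The last two lines follow by integration by parts. They do not involve the size of $b$, which will be very large.

We write $B_R$ for the ball of radius $R$ centered at the origin. Fields supported in $B_{\pi a}$ are also regarded as fields on $\T_a$. The solenoidal cut-off $\Pi_R$ is described in Appendix \ref{app}.

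\subsection{Attractors and perturbations}
For $a<\infty$, the weak attractor $\A_w$ consists of the values of the Leray-Hopf solutions which are defined on $\R$ and bounded in $\H$ \cite{FT,CF}. The attractor $\A_\alpha$ of the NSV semigroup $S_\alpha(t)$ has the same description, with the norm $\|u\|_{\V_\alpha}^2=|u|^2+\alpha^2\|u\|^2$ \cite{KT,CZG}. Every solution can be continued forward, weakly if $\alpha=0$. Thus a strong solution on $(-\infty,T)$ which stays bounded in $\V$ as $t\to-\infty$ lies on the corresponding attractor. We call $\A_w$ \emph{regular} if it is bounded in $\V$.

Differences of solutions satisfy equations of the form
\begin{equation}\label{eq:pert}
\dot z+\alpha^2A\dot z+Az+\B_bz+B(z,z)=g.
\end{equation}
Let $E_\alpha(z)=|z|^2+(1+\alpha^2)\|z\|^2+\alpha^2|Az|^2$. Testing with $z+Az$ and using \eqref{eq:b1}--\eqref{eq:b2}, we get
\begin{equation}\label{eq:energy}
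\ddt E_\alpha(z)+|Az|^2\leq c\big(1+\|\nabla b\|^2_{L^\infty}\big)\|z\|_{H^1}^2+c|g|^2+c\|z\|^6,
\end{equation}
where the last term is absent if $B(z,z)$ is omitted. The Gronwall lemma gives the following.

\begin{lemma}\label{lem:stab}
Let $a\in[1,\infty]$ and $\alpha\in[0,1]$. Assume that $t_1-t_0\leq M$ and that $\|\nabla b\|_{L^\infty}\leq M$ on $[t_0,t_1]$. If $D=E_\alpha(z(t_0))+\int_{t_0}^{t_1}|g|^2$ is small enough in terms of $M$ only, then \eqref{eq:pert} has a strong solution on $[t_0,t_1]$, and
$$
\sup_{[t_0,t_1]}E_\alpha(z)+\int_{t_0}^{t_1}|Az|^2\leq C(M)D.
$$
\end{lemma}

We use freely that strong solutions are unique, depend continuously on the data, and are as smooth as the data allow.

\section{An unstable shear flow}

\noindent In this section we work on $\T_1$, with complexified spaces when needed. A shear flow $U(x_2)e_1$ is identified with its profile $U$.

\begin{proposition}\label{prop:shear}
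There exist a smooth shear flow $U\in\H$ vanishing near $x_2=0$, smooth real fields $\Phi,\Psi\in\H$, and numbers $\sigma\in(0,1)$, $\eps_0>0$ such that
\begin{equation}\label{eq:modes}
\Phi+\B_U\Phi=0,\qquad 2\Psi+\B_U\Psi+B(\Phi,\Phi)=0,\qquad \Phi(0)\neq0,
\end{equation}
and
\begin{equation}\label{eq:res}
|(\zeta+\eps A+\B_U)^{-1}g|\leq c|g|,\qquad \Re\zeta=\sigma,\quad 0<\eps\leq\eps_0.
\end{equation}
\end{proposition}

\subsection{The resolvent}
A \emph{mode} is a field in $\H$ of the form $\e^{i(k_1x_1+k_3x_3)}v(x_2)$, with $k=(k_1,k_3)\in\mathbb Z^2$. Let $\Sigma$ be the set of $\zeta$ with $\Re\zeta>0$ for which $\zeta+\B_U$ annihilates a nonzero smooth mode.

\begin{lemma}\label{lem:res}
Let $U$ be any smooth shear flow. For each $s>0$, the set $\Sigma\cap\{\Re\zeta\geq s\}$ is finite. If $\Re\zeta>0$ and $\zeta\notin\Sigma$, then $(\zeta+\B_U)v=g$ has a smooth solution for each smooth mode $g$. If $\sigma>0$ and the line $\Re\zeta=\sigma$ misses $\Sigma$, then \eqref{eq:res} holds for some $\eps_0>0$.
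\end{lemma}

\begin{proof}
We solve $(\zeta+\eps A+\B_U)v=g$ mode by mode, for $\Re\zeta\geq s$ and $0\leq\eps\leq1$. If $k=0$, then $v_2=0$ and $\B_Uv=0$, so there is nothing to prove. For $k\neq0$, set $\Delta_k=\de_2^2-|k|^2$ and $D=\zeta+ik_1U-\eps\Delta_k$. Then $\|D^{-1}\|\leq1/s$ on $L^2$, and the equation reads
\begin{equation}\label{eq:vec}
Dv+U'v_2e_1+\nabla p=g,\qquad \Delta_kp=-2ik_1U'v_2.
\end{equation}
In particular $|v|\leq C(|g|+|v_2|)$. Eliminating $p$ from the second component gives the Orr-Sommerfeld equation
\begin{equation}\label{eq:OS}
D\Delta_kv_2-ik_1U''v_2=\Delta_kg_2.
\end{equation}
Conversely, a solution of \eqref{eq:OS} determines $p$ and $v$ through \eqref{eq:vec}, and then $D(\div v)=0$. We write \eqref{eq:OS} as
$$
(I-TJ)v_2=Tg_2,\qquad T=\Delta_k^{-1}D^{-1}\Delta_k,\qquad J=ik_1\Delta_k^{-1}U''.
$$
If $D^*f=h$, then $D^*f'=h'+ik_1U'f$ and $D^*f''=h''+2ik_1U'f'+ik_1U''f$. Since $|k_1|\leq|k|$, it follows that $|\Delta_kf|\leq C|\Delta_kh|$. By duality, $T$ is bounded on $L^2$ uniformly in $k,\zeta,\eps$. The operator $J$ is compact, with norm at most $C/|k|$. Hence $\|TJ\|\leq1/2$ for all but finitely many $k$.

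Fix one of the remaining $k$. Then $D^{-1}$ is bounded on every Sobolev space, uniformly in $(\zeta,\eps)$. By the resolvent identity, $T$ is strongly continuous in $(\zeta,\eps)$. By the identity $\zeta D^{-1}=I-D^{-1}(ik_1U-\eps\Delta_k)$, it tends strongly to zero as $|\zeta|\to\infty$, uniformly in $\eps$. As $J$ is compact, both statements hold for $TJ$ in norm.

For $\eps=0$, equation \eqref{eq:OS} is a regular ordinary differential equation, so its solutions are smooth if $g$ is. The first two claims now follow from the analytic Fredholm theorem. On a line missing $\Sigma$, norm continuity shows that $(I-TJ)^{-1}$ is uniformly bounded for small $\eps$, which gives the third.
\end{proof}

\subsection{A real eigenvalue}

\begin{proof}[Proof of Proposition \ref{prop:shear}]
Let $U_0\not\equiv0$ be smooth, odd, $2\pi$-periodic and zero near the origin. For $\beta,k>0$, set $q=(U_0-i\beta)^2$. The substitution $\psi=(U_0-i\beta)f$ turns Rayleigh's equation
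\begin{equation}\label{eq:ray}
(U_0-i\beta)(\psi''-k^2\psi)=U_0''\psi
\end{equation}
into the system $f'=kh/q$, $h'=kqf$. Its monodromy matrix has determinant one and trace
$$
2+k^2\Big(\int_0^{2\pi}q\Big)\Big(\int_0^{2\pi}\frac1q\Big)+O(k^4),
$$
locally uniformly in $\beta>0$. Since $q(-y)=\overline{q(y)}$, the complex conjugate of this matrix is similar to its inverse, so the trace is real. Now $\int q=\int U_0^2-2\pi\beta^2$. By dominated convergence, $-\beta^2\int q^{-1}$ tends to the measure of $\{U_0=0\}$ as $\beta\to0$, and to $2\pi$ as $\beta\to\infty$. The coefficient of $k^2$ therefore changes sign.

It follows that, for $k=1/m$ with $m$ a large integer, the trace equals $2$ for some $\beta>0$. Then \eqref{eq:ray} has a nonzero periodic solution. For $U(x_2)=U_0(mx_2)$, the function $\psi(mx_2)$ solves \eqref{eq:OS} with $(k_1,k_3)=(1,0)$, $\zeta=\beta$, $\eps=0$ and $g=0$. Thus $\beta\in\Sigma$.

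By Lemma \ref{lem:res}, $\Sigma$ has a largest real element. Multiplying $U$ by a positive constant, we make it equal to $1$. In the corresponding mode $v_2\not\equiv0$, and $v_2$ solves a regular equation of second order. Hence $v_2(0)$ and $v_2'(0)=-ik_1v_1(0)-ik_3v_3(0)$ are not both zero, that is, $v(0)\neq0$. We let $\Phi$ be the real part of a suitable complex multiple of this mode. Since $2\notin\Sigma$ and $B(\Phi,\Phi)$ is a finite sum of modes, Lemma \ref{lem:res} provides $\Psi$. Finally $\Sigma$ is countable, so some line $\Re\zeta=\sigma\in(0,1)$ misses it.
\end{proof}

\subsection{The carrier flow}
For $\gamma\geq1$, we define on $\T_a$
$$
U_a(x)=\gamma aU(x/a),\qquad Y(x,t)=U_a(x)+\gamma\e^{\gamma t}\Phi(x/a)+\gamma a^{-1}\e^{2\gamma t}\Psi(x/a),
$$
and we set $X(t)=\e^{\gamma t}\Phi(0)$. By \eqref{eq:modes}, the terms of order $1$ and $a^{-1}$ cancel in
$$
\mathcal R=\dot Y+AY+B(Y,Y)-AU_a.
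$$
What is left has amplitude $O(a^{-2})$, on a torus of volume $O(a^3)$. So for $t\leq T$, with $C=C(\gamma,T)$ independent of $a$,
\begin{equation}\label{eq:Y1}
|\mathcal R|\leq Ca^{-1/2}\e^{\gamma t},\qquad \|Y-U_a\|_{W^{1,\infty}}\leq C\e^{\gamma t},\qquad \|\nabla Y\|_{L^\infty}+\|\nabla^2Y\|_{L^3}\leq C.
\end{equation}
On any fixed ball $B_\rho$ we have $U_a=0$ for large $a$, and then
\begin{equation}\label{eq:Y2}
\|Y-\dot X\|_{W^{1,\infty}(B_\rho)}\leq C(\gamma,T,\rho)\,a^{-1}\e^{\gamma t}.
\end{equation}

\section{Unforced flows on the attractor}

\noindent We now prove result (a).

\begin{theorem}\label{thm:real}
Let $v$ be a strong solution of the unforced NSE on $\R^3\times[0,T]$ with $v(0)\in C_0^\infty$, and let $\eps,R>0$. There exist $a<\infty$, a smooth steady force on $\T_a$, a smooth curve $X$, and a solution $u$ on $\A_w$, smooth for $t\leq T$, such that
$$
\sup_{0\leq t\leq T}\big\|u(\cdot+X(t),t)-\dot X(t)-v(t)\big\|_{H^1(B_R)}<\eps.
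$$
For the same force and every sufficiently small $\alpha>0$, a solution on $\A_\alpha$ satisfies the same inequality.
\end{theorem}

In view of the next section, we treat a whole family of initial states
$$
\varphi_\xi=\varphi_0+\xi_1\phi_1+\dots+\xi_N\phi_N,\qquad \xi\in\R^N,\quad |\xi|\leq1,
$$
where $\varphi_0,\phi_i\in C_0^\infty(\R^3)$ are solenoidal. The force will be
\begin{equation}\label{eq:force}
F_\xi=AU_a+f_\xi,\qquad f_\xi=(\varphi_\xi\cdot\nabla)\varphi_\xi-\Delta\varphi_\xi.
\end{equation}
For large $a$, the supports of $U_a$ and $\varphi_\xi$ are disjoint. Then $\bar u_\xi=U_a+\varphi_\xi$ is a steady state for every $\alpha$. Constants may depend on the family, and we often drop the index $\xi$.

\subsection{The model problem}
In the frame moving with $X$, the formal limit $a\to\infty$ is the equation on $\R^3$
\begin{equation}\label{eq:model}
\dot w+Aw+B(w,w)=Pf_\xi(\cdot+X(t)).
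\end{equation}

\begin{lemma}\label{lem:model}
For large $\gamma$, equation \eqref{eq:model} has a solution $w_\xi$ on $(-\infty,0]$, continuous in $\xi$, with
$$
\|w_\xi(t)-\varphi_\xi\|_{H^4}\leq C\gamma^{-1}\e^{\gamma t},
$$
where $C$ is independent of $\gamma$. Moreover, the field
$$
h_\xi(t)=\int_0^t\e^{-(t-s)A}Pf_\xi(\cdot+X(s))\,\d s
$$
tends to zero in $H^4$ as $\gamma\to\infty$, uniformly in $\xi$ and in $t\in[0,T]$, for each $T>0$.
\end{lemma}

\begin{proof}
The difference $y=w-\varphi$ has to satisfy
$$
y(t)=\int_{-\infty}^t\e^{-(t-s)A}\big[P\big(f(\cdot+X(s))-f\big)-\B_\varphi y-B(y,y)\big]\d s.
$$
We have $\|f(\cdot+X(s))-f\|_{H^4}\leq C\e^{\gamma s}$ and $\|\e^{-tA}B(u,v)\|_{H^4}\leq ct^{-1/2}\|u\|_{H^4}\|v\|_{H^4}$. Also,
$$
\int_{-\infty}^t(t-s)^{-1/2}\e^{\gamma s}\d s=(\pi/\gamma)^{1/2}\e^{\gamma t}.
$$
For large $\gamma$, the right-hand side is thus a contraction on a ball of radius $C/\gamma$ for the norm $\sup_{t\leq0}\e^{-\gamma t}\|y(t)\|_{H^4}$.

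The Fourier transform of $h(t)$ at $k\in\R^3$ is that of $Pf$, multiplied by
$$
\int_0^t\e^{-(t-s)|k|^2}\e^{ik\cdot X(s)}\d s.
$$
The amplitude is monotone and at most $1$. The derivative of the phase is monotone and at least $\gamma|k\cdot\Phi(0)|$ in modulus. Integrating by parts, we bound the integral by $\min\{T,c/(\gamma|k\cdot\Phi(0)|)\}$. Since $f_\xi$ is a polynomial in $\xi$ with coefficients in $C_0^\infty$, dominated convergence concludes the proof.
\end{proof}

For $t>0$, we denote by $w_\xi$ the maximal strong continuation of this solution.

\subsection{Linear estimates}
For functions of $t\in\R$, let
$$
|g|_\sigma^2=\int_\R\e^{-2\sigma\gamma t}|g|^2\d t,\qquad \N_\alpha(z)^2=\sup_{t\in\R}\e^{-2\sigma\gamma t}E_\alpha(z)+|z|_\sigma^2+|Az|_\sigma^2.
$$

\begin{lemma}\label{lem:lin}
Fix $\gamma$ large enough. For all large $a$, there is a linear operator $\G_\alpha$ such that $z=\G_\alpha g$ satisfies
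$$
\dot z+\alpha^2A\dot z+Az+\B_{\bar u}z=g\quad\text{on }\R,\qquad \N_\alpha(z)\leq C|g|_\sigma,
$$
in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha=0$; here $C$ is independent of $a$ and $\xi$, and $\G_0$ is continuous in $\xi$;
\item[(ii)] $a$ and $\xi$ are fixed and $\alpha>0$ is small; here $C$ is independent of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Re\zeta=\sigma\gamma$. By dilation, $A+\B_{U_a}$ is unitarily equivalent to $\gamma(\eps A+\B_U)$, with $\eps=1/(\gamma a^2)$. So, by \eqref{eq:res}, the solution of $(\zeta+A+\B_{U_a})z=g$ satisfies $|z|\leq c|g|/\gamma$. Testing with $z$ gives
$$
\|z\|^2\leq|g||z|+c\gamma|z|^2\leq c|g|^2/\gamma.
$$
As $|\B_\varphi z|\leq C\|z\|_{H^1}$, the term $\B_\varphi$ is absorbed by a Neumann series when $\gamma$ is large. Hence $(\zeta+A+\B_{\bar u})^{-1}:\H\to\V$ is bounded uniformly in $\zeta,a,\xi$, and continuous in $\xi$.

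For (ii), set $m_\alpha=(\zeta(1+\alpha^2A)+A)^{-1}$. By the spectral theorem, $\|Am_\alpha\|\leq1$ and
$$
\|A^{1/2}(m_\alpha-m_0)\|\leq\sup_{\lambda>0}\min\Big\{\frac2{\sqrt\lambda},\frac{\alpha^2\lambda^{3/2}}{\sigma\gamma}\Big\}\to0\qquad\text{as }\alpha\to0.
$$
For fixed $a$, it follows that $\B_{\bar u}m_\alpha\to\B_{\bar u}m_0$ in norm, uniformly in $\zeta$. The operator $I+\B_{\bar u}m_0$ has the uniformly bounded inverse $I-\B_{\bar u}(\zeta+A+\B_{\bar u})^{-1}$. Therefore
$$
\big(\zeta(1+\alpha^2A)+A+\B_{\bar u}\big)^{-1}=m_\alpha(I+\B_{\bar u}m_\alpha)^{-1}:\H\to\V
$$
is uniformly bounded for small $\alpha$.

In both cases, the Fourier transform in $t$ and Plancherel's theorem give a solution with $|z|_\sigma+|\nabla z|_\sigma\leq C|g|_\sigma$. We multiply the linear version of \eqref{eq:energy} by $\e^{-2\sigma\gamma t}$ and integrate. Since $\|\nabla\bar u\|_{L^\infty}$ is bounded independently of $a$, the bound on $\N_\alpha(z)$ follows.
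\end{proof}

\subsection{Gluing}
The next result is the core of the construction.

\begin{proposition}\label{prop:glue}
Fix $\gamma$ large enough, $T>0$, and a compact set $\Xi$ of parameters for which $w_\xi$ is a strong solution up to time $T$. Let $\eps>0$. If $\rho$ is large and $a\geq a_0(\rho)$, then for each $\xi\in\Xi$ the NSE on $\T_a$ with force \eqref{eq:force} has a strong solution $u_\xi$ on $(-\infty,T]$ such that
$$
\big\|u_\xi(t)-Y(t)-(\Pi_\rho w_\xi)(\cdot-X(t),t)\big\|_{H^1}\leq\eps\e^{\sigma\gamma t}.
$$
The map $\xi\mapsto u_\xi(T)\in\V$ is continuous. Moreover, $u_\xi(t)\to\bar u_\xi$ in $\V$ as $t\to-\infty$, so that $u_\xi$ lies on $\A_w$.
\end{proposition}

\begin{proof}
All bounds are uniform in $\xi\in\Xi$ and $t\leq T$. The pressure of $w$ is
$$
p=(-\Delta)^{-1}\div\div\big[w\otimes w-(\varphi\otimes\varphi)(\cdot+X)\big].
$$
By Lemma \ref{lem:model} and the equation,
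\begin{equation}\label{eq:wb}
\|w-\varphi\|_{H^4}+|\dot w|+\|p\|_{H^1}\leq C\e^{\gamma t}.
\end{equation}
Take $\rho\geq|X(T)|$ so large that $\varphi$ and $f(\cdot+X(t))$ are supported in $B_\rho$. The error
$$
e_\rho=\Pi_\rho\dot w+(\Pi_\rho w\cdot\nabla)\Pi_\rho w-\Delta\Pi_\rho w+\nabla(\chi_\rho p)-f(\cdot+X)
$$
is supported in $\rho\leq|x|\leq2\rho$. By \eqref{eq:cut}, its $L^2$ norm is controlled by the $H^2$, $L^2$ and $H^1$ norms of $w$, $\dot w$ and $p$ in this annulus. Thus $|e_\rho|\leq C\e^{\gamma t}$ by \eqref{eq:wb}. For each $t$, $|e_\rho|\to0$ as $\rho\to\infty$, uniformly in $\xi$ by compactness.

Set $W=(\Pi_\rho w)(\cdot-X)$ and $b=Y+W$. The residual of $b$ on $\T_a$ is
$$
\mathcal E=\dot b+Ab+B(b,b)-PF=\mathcal R+P\big[e_\rho(\cdot-X)+((Y-\dot X)\cdot\nabla)W+(W\cdot\nabla)Y\big].
$$
The field $W$ is supported in $B_{3\rho}$ and $\sigma<1$. So \eqref{eq:Y1} and \eqref{eq:Y2} show that $|1_{t\leq T}\,\mathcal E|_\sigma$ is as small as we wish, if we choose first $\rho$ and then $a$ large. In addition, with $C$ independent of $\rho$ and $a$,
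$$
\|b-\bar u\|_{W^{1,\infty}}\leq C\e^{\gamma t},\qquad \|\nabla b\|_{L^\infty}\leq C.
$$

We look for $u=b+z$. For $t_*<0$, consider the fixed point problem
\begin{equation}\label{eq:fix}
z=-\G_0\big[1_{t\leq t_*}\big(\mathcal E+\B_{b-\bar u}z+B(z,z)\big)\big].
\end{equation}
By \eqref{eq:b1},
$$
|1_{t\leq t_*}\B_{b-\bar u}z|_\sigma\leq C\e^{\gamma t_*}\N_0(z),\qquad |1_{t\leq t_*}B(z,y)|_\sigma\leq c\,\N_0(z)\N_0(y).
$$
By Lemma \ref{lem:lin}(i), we can fix $t_*$, independent of $\rho$ and $a$, so that \eqref{eq:fix} is a contraction on a small ball. Its solution is continuous in $\xi$ and obeys $\N_0(z)\leq C|1_{t\leq T}\,\mathcal E|_\sigma$. For $t\leq t_*$ it solves \eqref{eq:pert} with $\alpha=0$ and $g=-\mathcal E$. We discard it for $t>t_*$, and continue it from $t_*$ to $T$ by Lemma \ref{lem:stab}, whose constants are again independent of $\rho$ and $a$.
\end{proof}

The same trajectory is shadowed by the Voigt attractors.

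\begin{proposition}\label{prop:shadow}
Fix $a$ and $\xi$, and suppose that the solution $u=u_\xi$ above continues as a strong solution up to a time $T'$. For small $\alpha>0$ there is a solution $u^\alpha$ on $\A_\alpha$ such that
$$
\lim_{\alpha\to0}\Big[\sup_{t\leq T'}\|u^\alpha-u\|^2_{H^1}+\int_{-\infty}^{T'}|A(u^\alpha-u)|^2\d t\Big]=0.
$$
\end{proposition}

\begin{proof}
The field $y=u-\bar u$ is bounded in $\V$, and $|1_{t\leq T'}\,y|_\sigma<\infty$ by the previous proof. It solves $\dot y+Ay+\B_{\bar u}y+B(y,y)=0$. Parabolic regularity gives
$$
\|y(t)\|_{H^4}\leq C\|y\|_{L^2(t-1,t;\H)}.
$$
Hence $|1_{t\leq T'}A\dot u|_\sigma<\infty$, and $\|u-\bar u\|_{W^{1,\infty}}\to0$ as $t\to-\infty$. The difference $u^\alpha-u$ has to solve \eqref{eq:pert} with $b=u$ and $g=-\alpha^2A\dot u$. We repeat the argument following \eqref{eq:fix}, with $b=u$, with $\mathcal E=\alpha^2A\dot u$, and with $\G_\alpha$ from Lemma \ref{lem:lin}(ii). This gives a solution of size $O(\alpha^2)$ in the weighted norm, restricted to $t\leq T'$.
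\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Take the single state $\varphi=v(0)$. On $[0,T]$, the field $z=w-v-h$ solves \eqref{eq:pert} on $\R^3$, with $\alpha=0$, $b=v+h$ and $g=-\B_hv-B(h,h)$. By Lemmas \ref{lem:model} and \ref{lem:stab}, $w$ exists up to time $T$ for large $\gamma$, and $w\to v$ in $C([0,T];H^1)$ as $\gamma\to\infty$. We fix $\gamma$ large, and conclude by \eqref{eq:Y2} and Propositions \ref{prop:glue} and \ref{prop:shadow}.
\end{proof}

\section{Singular solutions on the attractor}

\noindent By a \emph{discretely self-similar singularity} we mean a smooth solution $\Theta\not\equiv0$ of the unforced NSE on $\R^3\times(-\infty,0)$ such that
$$
\Theta(x,t)=\mu\,Q^{-1}\Theta(\mu Qx,\mu^2t)
$$
for some $\mu>1$ and some orthogonal matrix $Q$, and
\begin{equation}\label{eq:typeI}
|\de_t^j\nabla^k\Theta(x,t)|\leq C_k\big(|x|+\sqrt{-t}\big)^{-1-k-2j},\qquad j=0,1,\quad k\geq0.
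\end{equation}
The case $j=k=0$ is the usual Type I bound, and it implies the others by interior regularity. For $Q=I$, it holds automatically if $\Theta\in C((-\infty,0);L^p)$ for some $p\in[3,\infty)$ \cite{CW}. We write $\Theta_R=\Pi_R\Theta$ and $\Theta_\infty=\Theta$.

The main result of the paper is the following.

\begin{theorem}\label{thm:sing}
Let $\Theta$ be a discretely self-similar singularity. There exist $a<\infty$, a smooth steady force on $\T_a$, and a solution $u$ on its weak attractor $\A_w$ with these properties. The solution is smooth for $t<0$ and tends to a steady state as $t\to-\infty$. For some $R,\kappa>0$ and a smooth curve $X$,
\begin{equation}\label{eq:asym}
\|u(\cdot+X(t),t)-\Theta_R(t)\|=O\big((-t)^{-1/4+\kappa/2}\big)\qquad\text{as }t\to0^-.
\end{equation}
In particular, $\|u(t)\|\geq c(-t)^{-1/4}$ near $t=0$, and $\A_w$ is not regular.
\end{theorem}

\begin{corollary}
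Fix a viscosity $\nu>0$. If the weak attractor on $\T_1$ is regular for every smooth steady force, then there is no discretely self-similar singularity.
\end{corollary}

Throughout this section $\alpha=0$. Let $\X$ be the Hilbert space of solenoidal fields in $L^6(\R^3)$ with $\|z\|<\infty$. Solenoidal test fields are dense in $\X$. The pairings with such fields separate the points of $\X$, and are therefore dense in its dual. The rescaling
$$
(\Z z)(x)=\mu^{-1}Qz(\mu^{-1}Q^{-1}x)
$$
satisfies $\|\Z z\|=\mu^{-1/2}\|z\|$ and $\Z\Theta_R(\mu^{-2}t)=\Theta_{\mu R}(t)$. It maps fields on a torus to fields on a rotated torus which is $\mu$ times larger.

\subsection{The linearized flow}
Let $I=[-1,-\mu^{-2}]$. By \eqref{eq:typeI} and \eqref{eq:cut}, on $I$ and for $1\leq R\leq\infty$,
\begin{equation}\label{eq:tail}
|\Theta_R(x,t)|\leq\frac{C}{1+|x|},\qquad |\nabla\Theta_R(x,t)|\leq\frac{C}{(1+|x|)^2}.
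\end{equation}
In particular $|\B_{\Theta_R}z|\leq C\|z\|$. We define the period map $\M:\X\to\X$ by $\M z_0=\Z z(-\mu^{-2})$, where
\begin{equation}\label{eq:linTheta}
\dot z+Az+\B_\Theta z=0,\qquad z(-1)=z_0.
\end{equation}
For a smooth solenoidal field $b$, let
$$
[b]=\sup_t\big(|b(0,t)|+\|\nabla b(t)\|_{L^\infty}+\|\nabla^2b(t)\|_{L^3}\big).
$$
We say that $(\T,R,b)$ is \emph{$\delta$-admissible} if $\T$ is $\R^3$ or a rotated copy of some $\T_a$ with $2R<\pi a$, if $1/\delta\leq R\leq\infty$, and if $[b]\leq\delta$ on $\T\times I$.

\begin{lemma}\label{lem:cpt}
Let $(\T^j,R_j,b_j)$ be $\delta_j$-admissible, with $\delta_j\to0$. Suppose that
$$
\dot z_j+Az_j+\B_{\Theta_{R_j}+b_j}z_j=g_j\quad\text{on }\T^j\times I,\qquad \|z_j(-1)\|\leq1,\qquad \int_I|g_j|^2\to0.
$$
Along a subsequence, $z_j(-1)\rightharpoonup z_0$ and $\Z z_j(-\mu^{-2})\rightharpoonup\M z_0$ in $H^1_{loc}(\R^3)$, for some $z_0\in\X$ with $\|z_0\|\leq1$. Moreover,
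$$
\limsup_{j\to\infty}\|\Z z_j(-\mu^{-2})\|^2\leq\|\M z_0\|^2+\mu^{-1}.
$$
\end{lemma}

\begin{proof}
Test the equation with $Az_j$ and use \eqref{eq:b3} and \eqref{eq:tail}. We find that $\sup_I\|z_j\|$, $\sup_I\|z_j\|_{L^6}$ and $\int_I|Az_j|^2$ are bounded. For each solenoidal test field $\psi$, the functions $\l z_j(t),\psi\r$ are equicontinuous. Along a subsequence, then, $z_j(t)\rightharpoonup z(t)$ in $H^1_{loc}$ for every $t\in I$, with $z(t)\in\X$. Since $b_j\to0$ locally in $C^1$, the limit solves \eqref{eq:linTheta}.

Rellich's theorem, dominated convergence in $t$ and interpolation give $z_j\to z$ in $L^2(I;H^1_{loc})$. By \eqref{eq:tail}, the $L^\infty$ norm of $\Theta_{R_j}$ and the $L^3$ norm of its gradient are uniformly small outside large balls. Therefore
$$
G_j=(\Theta_{R_j}\cdot\nabla)z_j+(z_j\cdot\nabla)\Theta_{R_j}\ \longrightarrow\ G=(\Theta\cdot\nabla)z+(z\cdot\nabla)\Theta
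$$
strongly in $L^2(I\times\R^3)$, while $Az_j\rightharpoonup Az$ weakly. Here all fields are extended by zero outside a fundamental cube. By \eqref{eq:b3},
$$
\|z_j(-\mu^{-2})\|^2+2\int_I|Az_j|^2=\|z_j(-1)\|^2-2\int_I\l G_j,Az_j\r+o(1).
$$
We subtract the corresponding identity for $z$ and use lower semicontinuity. This gives
$$
\limsup_{j\to\infty}\|z_j(-\mu^{-2})\|^2\leq\|z(-\mu^{-2})\|^2+1,
$$
and it remains to apply $\Z$.
\end{proof}

Take in particular $\T^j=\R^3$, $R_j=\infty$ and $b_j=g_j=0$. Then $\limsup\|\M z_j\|\leq\mu^{-1/2}$ for every weakly null sequence in the unit ball of $\X$. So the essential norm of $\M$ is at most $\mu^{-1/2}$. Outside the disk of this radius, the spectrum consists of isolated eigenvalues of finite multiplicity.

Choose $\kappa\in(0,1/2)$ such that the circle of radius $\theta=\mu^{-\kappa}$ misses the spectrum. Let $\X_u$ be the real spectral subspace corresponding to its exterior, and $N=\dim\X_u<\infty$. We have $N\geq1$, because the fields $\de_i\Theta(-1)$ span a nonzero invariant subspace with eigenvalues of modulus $\mu$. Let $\ell_0:\X\to\R^N$ give the coordinates of the spectral projection in an orthonormal basis of $\X_u$. Then $\ell_0\M=M\ell_0$ for a matrix $M$.

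Replacing $(\mu,Q)$ by $(\mu^n,Q^n)$ replaces $\M$ and $\theta$ by $\M^n$ and $\theta^n$. Taking $n$ large, we may thus assume that, for some $C_0$,
\begin{equation}\label{eq:gap}
|My|\geq4\theta|y|,\qquad \|\M z\|\leq\frac\theta{16}\|z\|+C_0|\ell_0z|,\qquad \mu^{-1/2}\leq\frac\theta{16}.
\end{equation}
We fix $K=\max\{2,C_0/\theta\}$. We also fix a map $\ell z=(\l z,\psi_i\r)_{i\leq N}$, with solenoidal test fields $\psi_i$, so close to $\ell_0$ that
\begin{equation}\label{eq:ell}
\|\ell-\ell_0\|\leq\frac18,\qquad C_0\|\ell-\ell_0\|<\frac\theta8,\qquad \|\ell\M-M\ell\|<\frac\theta{2K}.
\end{equation}
Unlike $\ell_0$, the map $\ell$ makes sense on all large tori, with a uniformly bounded norm.

\begin{lemma}\label{lem:step}
There is $\delta\in(0,1)$ with the following property. Let $(\T,R,b)$ be $\delta$-admissible, and let $\|z(-1)\|\leq r\leq\delta$ and $\|g\|_{L^2(I;\H)}\leq\delta r$. Then
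\begin{equation}\label{eq:z}
\dot z+Az+\B_{\Theta_R+b}z+B(z,z)=g
\end{equation}
has a strong solution on $I$ with $\sup_I\|z\|\leq Cr$, and $z^+=\Z z(-\mu^{-2})$ satisfies
$$
\|z^+\|\leq\frac\theta4r+C_0|\ell z(-1)|,\qquad |\ell z^+-M\ell z(-1)|\leq\frac\theta{2K}r.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:b1}, \eqref{eq:b3} and \eqref{eq:tail},
$$
\ddt\|z\|^2+|Az|^2\leq C\big(\|z\|^2+|g|^2+\|z\|^6\big).
$$
For small $\delta$, this gives existence and $\sup_I\|z\|^2+\int_I|Az|^2\leq Cr^2$. Hence $\|B(z,z)\|_{L^2(I;\H)}\leq Cr^2$. Suppose that one of the two stated inequalities fails along a sequence $\delta_j\to0$. Lemma \ref{lem:cpt} applies to $z_j/r_j$. By \eqref{eq:gap},
$$
\limsup_{j\to\infty}\|z_j^+\|/r_j\leq\frac\theta8+C_0|\ell_0z_0|,\qquad \big(\ell z_j^+-M\ell z_j(-1)\big)/r_j\to(\ell\M-M\ell)z_0.
$$
As $\ell z_j(-1)/r_j\to\ell z_0$, this contradicts \eqref{eq:ell}.
\end{proof}

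\subsection{Shooting}
Set $t_n=-\mu^{-2n}$ and $r_n=\delta\theta^n/(2K)$. Consider a family $z_\xi$ of solutions of \eqref{eq:z}, on $\R^3$ or on $\T_a$ with $2R<\pi a$, whose data and coefficients depend continuously on $\xi\in\R^N$. Write $Z_n(\xi)=\Z^nz_\xi(t_n)$.

We say that $(\mathrm P_n)$ holds on a bounded open set $D\subset\R^N$ if $Z_n$ is defined and continuous on $\overline D$, and
$$
\|Z_n\|\leq2Kr_n\ \text{ on }\overline D,\qquad |\ell Z_n|\geq r_n/2\ \text{ on }\de D,\qquad \deg(\ell Z_n,D,0)\neq0.
$$
We write $(\mathrm P_n^+)$ for the stronger property in which the two bounds are $Kr_n$ and $r_n$.

\begin{lemma}\label{lem:shoot}
Let $R\geq1/\delta$. Assume that, for $t\in[t_m,0)$ and all $\xi$,
\begin{equation}\label{eq:G}
[b]\leq G,\qquad |g(t)|\leq G(-t)^{-1/4},\qquad\text{where } G\leq\delta^2\mu^{(m-1)/2}.
\end{equation}
If $(\mathrm P_m)$ holds on $D_m$, then there are open sets $D_m\supset D_{m+1}\supset\cdots$ such that $(\mathrm P_n^+)$ holds on $D_n$ for all $n>m$. Moreover, for some $\xi\in\overline{D_m}$, the solution exists on $[t_m,0)$ and
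\begin{equation}\label{eq:zdecay}
\|z_\xi(t)\|\leq C(-t)^{-1/4+\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $n\geq m$, the field $\Z^nz(\mu^{-2n}t)$ solves \eqref{eq:z} on $I$, with $\mu^nR$ in place of $R$ and with
$$
b_n(t)=\Z^nb(\mu^{-2n}t),\qquad g_n(t)=\mu^{-2n}\Z^ng(\mu^{-2n}t).
$$
By scaling and \eqref{eq:G},
$$
[b_n]\leq\mu^{-n}G\leq\delta,\qquad \|g_n\|_{L^2(I;\H)}\leq\mu^{-3n/2}\mu^{(n+1)/2}G\leq\delta^2\mu^{-n/2}\leq2K\delta r_n.
$$
So Lemma \ref{lem:step} applies with $r=2Kr_n$.

Suppose that $(\mathrm P_n)$ holds on $D_n$, and put $D_{n+1}=\{\xi\in D_n:|\ell Z_n|<r_n/2\}$. Then $|\ell Z_n|=r_n/2$ on $\de D_{n+1}$, and $\deg(\ell Z_n,D_{n+1},0)\neq0$ by excision. On $\overline{D_{n+1}}$ we have
$$
\|Z_{n+1}\|\leq\frac{\theta K}2r_n+\frac{C_0}2r_n\leq Kr_{n+1},\qquad |\ell Z_{n+1}-M\ell Z_n|\leq r_{n+1}.
$$
On $\de D_{n+1}$ we have $|M\ell Z_n|\geq2r_{n+1}$, by \eqref{eq:gap}. Hence $|\ell Z_{n+1}|\geq r_{n+1}$ there, and $\ell Z_{n+1}$ is homotopic to $M\ell Z_n$ without zeros on the boundary. As $M$ is invertible, $(\mathrm P_{n+1}^+)$ follows.

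The compact sets $\overline{D_n}$ are nonempty and nested. For $\xi$ in their intersection, Lemma \ref{lem:step} gives $\|z_\xi(t)\|\leq C\mu^{n/2}\theta^n$ on $[t_n,t_{n+1}]$, which is \eqref{eq:zdecay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sing}}
We use the construction of Sections 3 and 4 with time shifted by one, so that $X(t)=\e^{\gamma(t+1)}\Phi(0)$ and $h(-1)=0$. The parameters are chosen in the order $R$, $\gamma$, $m$, $\rho$, $a$.

Let $\mathcal E_R=\dot\Theta_R+A\Theta_R+B(\Theta_R,\Theta_R)$. By \eqref{eq:typeI} and the equation, the gradient of the pressure of $\Theta$ is $O(R^{-3})$ on the annulus $R\leq|x|\leq2R$. Subtract from the pressure its mean over the annulus and multiply by $\chi_R$. Using \eqref{eq:cut}, we see that $\mathcal E_R$ is the projection of a field of size $O(R^{-3})$ supported in the annulus. Also, $|b|\leq[b](1+|x|)$ pointwise. Thus, on $\R^3$ and on the torus alike, for $-1\leq t<0$,
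\begin{equation}\label{eq:ER}
|\mathcal E_R|\leq CR^{-3/2},\qquad |\B_b\Theta_R|\leq C(R)[b](-t)^{-1/4}.
\end{equation}

\smallskip\noindent\emph{Step 1: the family of forces.}
Fix $R\geq1/\delta$ with $|\mathcal E_R|\leq\delta^2\mu^{-1/2}/2$. We approximate the chosen basis of $\X_u$ by solenoidal test fields $\tilde\phi_i$. By \eqref{eq:ell}, this can be done so that
$$
\Big\|\sum\xi_i\tilde\phi_i\Big\|\leq2,\qquad \Big|\ell\Big(\sum\xi_i\tilde\phi_i\Big)-\xi\Big|\leq\frac14,\qquad |\xi|\leq1.
$$
We define $\varphi_\xi=\Theta_R(-1)+r_0\sum\xi_i\tilde\phi_i$, and $F_\xi$ by \eqref{eq:force}.

\smallskip\noindent\emph{Step 2: the model problem.}
The field $z_\xi^\infty=w_\xi-\Theta_R-h_\xi$ solves \eqref{eq:z} on $\R^3$, with
$$
b=h_\xi,\qquad g=-\mathcal E_R-\B_{h_\xi}\Theta_R-B(h_\xi,h_\xi).
$$
We have $[h_\xi]\leq c\sup_t\|h_\xi\|_{H^4}$. So, by Lemma \ref{lem:model} and \eqref{eq:ER}, condition \eqref{eq:G} holds with $m=0$ when $\gamma$ is large. Moreover,
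$$
z_\xi^\infty(-1)=r_0\sum\xi_i\tilde\phi_i+O(1/\gamma)\qquad\text{in }H^4,
$$
so that $(\mathrm P_0)$ holds on the unit ball for large $\gamma$. We fix such a $\gamma$, large enough for Proposition \ref{prop:glue} as well. Lemma \ref{lem:shoot} provides sets $D_n$ on which $z^\infty_\xi$ satisfies $(\mathrm P_n^+)$, for all $n\geq1$. In particular, $w_\xi$ is a strong solution up to time $t_n$ for $\xi\in\overline{D_n}$.

\smallskip\noindent\emph{Step 3: the equation on the torus.}
If $u_\xi$ solves the NSE on $\T_a$ with force $F_\xi$, then
$$
z_\xi(t)=(u_\xi-Y)(\cdot+X(t),t)-\Theta_R(t)
$$
solves \eqref{eq:z} with
$$
b=Y(\cdot+X)-\dot X,\qquad g=(Pf_\xi-\mathcal R)(\cdot+X)-\mathcal E_R-\B_b\Theta_R.
$$
These terms are not small. However, by \eqref{eq:Y1}, \eqref{eq:Y2} and \eqref{eq:ER}, they satisfy the first two bounds in \eqref{eq:G} on $[-1,0)$, with a constant $G$ \emph{independent of $a$}, for large $a$. We can therefore fix $m\geq1$, independent of $a$, with $G\leq\delta^2\mu^{(m-1)/2}$. Since $\mu^{-1/2}<\theta$, we may also require that $\|\Z^mh_\xi(t_m)\|$ and $|\ell\Z^mh_\xi(t_m)|$ be at most $r_m/8$, for all $\xi$.

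\smallskip\noindent\emph{Step 4: matching.}
We apply Proposition \ref{prop:glue} with $\Xi=\overline{D_m}$, up to time $t_m$. It yields solutions $u_\xi$ on the weak attractors, for which $z_\xi(t_m)$ is continuous in $\xi$ and as close as we wish in $H^1(\T_a)$ to the compactly supported field
$$
\Pi_\rho w_\xi-\Theta_R=z_\xi^\infty+h_\xi+(\Pi_\rho w_\xi-w_\xi),\qquad t=t_m.
$$
The last term tends to zero in $H^1(\R^3)$ as $\rho\to\infty$, uniformly in $\xi$. We choose $\rho$ and then $a$ large. On $\overline{D_m}$, the norm $\|Z_m\|$ and the vector $\ell Z_m$ then differ from those of the model problem by less than $r_m/2$. Since the model problem satisfies $(\mathrm P_m^+)$, the family $z_\xi$ satisfies $(\mathrm P_m)$ on $D_m$.

By Lemma \ref{lem:shoot}, there is $\xi$ for which $u=u_\xi$ continues as a strong solution to all $t<0$ and \eqref{eq:zdecay} holds. As $\|Y(t)\|$ is bounded for fixed $a$, this is \eqref{eq:asym}.

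Finally, $\ddt\|\Theta\|^2\leq c\|\Theta\|^6$. If $\Theta$ vanished at one time, it would thus vanish at all later times, and by self-similarity at all times. Hence $\|\Theta(t)\|\geq c(-t)^{-1/4}$ by continuity and scaling. Since $\|\Theta-\Theta_R\|$ is bounded, the lower bound on $\|u(t)\|$ follows. \qed

\section{On the Navier-Stokes limit of the Voigt model}

\subsection{Loss of uniformity as $\alpha\to0$}
The bounds in \cite{CZG} on the $H^1$ size of $\A_\alpha$ and on the Lipschitz constant of $S_\alpha(t)$ grow as $\alpha\to0$. For the force of Theorem \ref{thm:sing}, the quantities themselves diverge. For $\tau>0$, define
$$
L_\alpha(\tau)=\sup\Big\{\frac{\|S_\alpha(\tau)u_0-S_\alpha(\tau)v_0\|_{\V_\alpha}}{\|u_0-v_0\|_{\V_\alpha}}:\ u_0,v_0\in\A_\alpha,\ u_0\neq v_0\Big\}.
$$

\begin{theorem}\label{thm:voigt}
Assume that a discretely self-similar singularity exists, and take the force of Theorem \ref{thm:sing}, which does not depend on $\alpha$. Then
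$$
\lim_{\alpha\to0}\ \sup_{v\in\A_\alpha}\|v\|=\infty,\qquad\text{and}\qquad \lim_{\alpha\to0}L_\alpha(\tau)=\infty\quad\text{for every }\tau>0.
$$
\end{theorem}

\begin{proof}
Let $u$ be the singular solution. For $T'\in(-\tau/2,0)$, let $u^\alpha$ be given by Proposition \ref{prop:shadow}. Then $\|u^\alpha(T')\|\to\|u(T')\|$, and $\|u(T')\|\to\infty$ as $T'\to0$. This proves the first claim.

For the second, we apply the definition of $L_\alpha(\tau)$ to two nearby points of the trajectory $u^\alpha$. In the limit,
$$
\|\dot u^\alpha(t)\|_{\V_\alpha}\leq L_\alpha(\tau)\|\dot u^\alpha(t-\tau)\|_{\V_\alpha}.
$$
From the equation, $\|\dot u^\alpha\|_{\V_\alpha}\leq|PF-Au^\alpha-B(u^\alpha,u^\alpha)|$. By Proposition \ref{prop:shadow} and \eqref{eq:b1}, the right-hand side converges to $|\dot u|$ in $L^2(-3\tau/2,-\tau)$. We square, integrate over $(-\tau/2,T')$ and use weak lower semicontinuity. The result is
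$$
\int_{-\tau/2}^{T'}|\dot u|^2\d t\leq\Big(1+\int_{-3\tau/2}^{-\tau}|\dot u|^2\d t\Big)\liminf_{\alpha\to0}L_\alpha(\tau)^2.
$$
Since $u$ is bounded in $\H$, we have $\|u\|^2=\l F-\dot u,u\r\leq C(1+|\dot u|)$. Together with $\|u\|^4\geq c/(-t)$, this shows that the left-hand side diverges as $T'\to0$.
\end{proof}

\subsection{Further comments}

\begin{remark}
The force \eqref{eq:force} is explicit up to the choice of $\xi$ and of the large parameters. After rescaling to $\T_1$, its Grashof number is very large, and we do not estimate it. Some largeness is necessary, since for small Grashof numbers $\A_w$ is a single smooth steady state.
\end{remark}

\begin{remark}
Theorem \ref{thm:sing} concerns boundedness in $\V$. It does not decide whether $\A_w$ is strongly compact in $\H$, or whether the dimension of $\A_\alpha$ stays bounded as $\alpha\to0$. Our singular trajectory is not shown to lose energy or to be recurrent, and both questions remain open for steady forces.
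\end{remark}

\begin{remark}
Self-similarity is used to obtain the finite-dimensional splitting \eqref{eq:gap}. Our method does not apply to the forced singularity of \cite{OAI,LR}, for which the time-dependent force is part of the mechanism and no such splitting is available.
\end{remark}

\appendix

\section{A solenoidal cut-off}\label{app}

\noindent Let $\chi\in C_0^\infty(B_2)$ be radial and equal to $1$ near $\overline{B_1}$. Set $\chi_R=\chi(\cdot/R)$ and $\Omega_R=\{R<|x|<2R\}$. Bogovskii's operator \cite[Section III.3]{Gal} is a linear right inverse of the divergence on functions of zero mean in $\Omega_1$. It is bounded from $H_0^k(\Omega_1)$ to $H_0^{k+1}(\Omega_1)$ for every $k\geq0$. Averaging over the orthogonal group, we may assume that it commutes with orthogonal transformations. Let $\mathfrak B_R$ be its rescaling to $\Omega_R$.

If $v$ is solenoidal, then $\nabla\chi_R\cdot v$ has zero mean, and we define
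$$
\Pi_Rv=\chi_Rv-\mathfrak B_R(\nabla\chi_R\cdot v).
$$
This field is solenoidal, equals $v$ in $B_R$ and vanishes outside $B_{2R}$. It is smooth if $v$ is. By scaling,
\begin{equation}\label{eq:cut}
R^k\|\nabla^k\Pi_Rv\|_{L^2(\Omega_R)}\leq c_k\sum_{j=0}^kR^j\|\nabla^jv\|_{L^2(\Omega_R)}.
\end{equation}
In particular, the operators $\Pi_R$, $R\geq1$, are uniformly bounded on solenoidal fields in $H^k(\R^3)$, and they converge strongly to the identity as $R\to\infty$. Pointwise bounds follow from \eqref{eq:cut} and the Sobolev embedding.

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier-Stokes equations}, Ann. of Math. 196 (2022).

\bibitem{ABC2} D. Albritton, E. Bru\'e, M. Colombo, \emph{Gluing non-unique Navier-Stokes solutions}, Ann. PDE 9 (2023).

\bibitem{AB} L. Alp\"oge, T. Buckmaster, announcement of finite-time blowup for the unforced Navier-Stokes equations (2026), as reported in \cite[Section 1.3]{LR} and \cite[Section 1]{GYS}.

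\bibitem{BK} J. Bricmont, A. Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity 7 (1994).

\bibitem{CW} D. Chae, J. Wolf, \emph{Removing discretely self-similar singularities for the 3D Navier-Stokes equations}, Comm. Partial Differential Equations 42 (2017).

\bibitem{CF} A. Cheskidov, C. Foias, \emph{On global attractors of the 3D Navier-Stokes equations}, J. Differential Equations 231 (2006).

\bibitem{CFT} P. Constantin, C. Foias, R. Temam, \emph{Attractors representing turbulent flows}, Mem. Amer. Math. Soc. 53 (1985).

\bibitem{CZG} M. Coti Zelati, C. G. Gal, \emph{Singular limits of Voigt models in fluid dynamics}, J. Math. Fluid Mech. 17 (2015).

\bibitem{FRT} C. Foias, R. Rosa, R. Temam, \emph{Topological properties of the weak global attractor of the three-dimensional Navier-Stokes equations}, Discrete Contin. Dyn. Syst. 27 (2010).

\bibitem{FT} C. Foias, R. Temam, \emph{The connection between the Navier-Stokes equations, dynamical systems, and turbulence theory}, in: Directions in Partial Differential Equations, Academic Press, 1987.

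\bibitem{Gal} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GYS} R. J. George, C. Yang, P. Song, T. Y. Hou, A. Anandkumar, \emph{Formalizing Leray-Hopf nonuniqueness for the unforced Navier-Stokes equations}, arXiv:2612.04720.

\bibitem{Gre} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000).

\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015).

\bibitem{KT} V. K. Kalantarov, E. S. Titi, \emph{Global attractors and determining modes for the 3D Navier-Stokes-Voight equations}, Chin. Ann. Math. Ser. B 30 (2009).

\bibitem{LR} Z. Lei, X. Ren, \emph{A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing}, arXiv:2611.41379.

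\bibitem{MZ} F. Merle, H. Zaag, \emph{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J. 86 (1997).

\bibitem{MS} L. D. Meshalkin, Ya. G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961).

\bibitem{NRS} J. Ne\v cas, M. R\r{u}\v zi\v cka, V. \v Sver\'ak, \emph{On Leray's self-similar solutions of the Navier-Stokes equations}, Acta Math. 176 (1996).

\bibitem{OAI} OpenAI, preprint on finite-time blowup for the Navier-Stokes equations with smooth forcing, September 2026.

\bibitem{Osk} A. P. Oskolkov, \emph{The uniqueness and solvability in the large of boundary value problems for the equations of motion of aqueous solutions of polymers}, Zap. Nauchn. Sem. LOMI 38 (1973).

\bibitem{SF} R. Shvydkoy, S. Friedlander, \emph{The unstable spectrum of the Navier-Stokes operator in the limit of vanishing viscosity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

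\bibitem{Tao} T. Tao, \emph{Localisation and compactness properties of the Navier-Stokes global regularity problem}, Anal. PDE 6 (2013).

\bibitem{Tsai} T.-P. Tsai, \emph{On Leray's self-similar solutions of the Navier-Stokes equations satisfying local energy estimates}, Arch. Ration. Mech. Anal. 143 (1998).

\end{thebibliography}

\end{document}
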